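\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{coro}[theor]{Corollary}
\newtheorem{lema}[theor]{Lemma}
\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}[section]

\title{Dimension-free forms of Jacobson's theorems\\ and quadratic symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
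\maketitle

\begin{abstract}
We prove that the nilpotency class of a complex Lie algebra with an invertible derivation is
bounded in terms of the ratio between the largest and the smallest modulus of the eigenvalues
alone. Neither the dimension nor the number of eigenvalues enters. The logarithm of the best
bound lies between two positive powers of the ratio, also among quadratic symplectic Lie
algebras. More generally, we determine all compact sets $K\subset\C^*$ such that an automorphism
with spectrum in $K$ forces bounded derived length, and all those for which it forces bounded
class. As a consequence, Jacobson's nilpotency and solvability theorems hold for Banach Lie
algebras whenever the operator is decomposable or its spectrum has area zero. Finally, every
Banach Lie algebra with a hyperbolic automorphism is nilpotent.
\end{abstract}

\section*{Introduction}

A bi-invariant pseudo-Riemannian metric $B$ and a left-invariant symplectic form $\omega$ can
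coexist on a connected Lie group only if the group is nilpotent. This fact is the starting point
of the structure theory of Bajo, Benayadi and Medina \cite{bbm}. It holds because the operator
$D$ defined by $\omega(x,y)=B(Dx,y)$ is an invertible derivation, so that a theorem of Jacobson
\cite{jac1} applies. Jacobson also proved that a finite-dimensional complex Lie algebra is
nilpotent if it has an automorphism with no root of unity among its eigenvalues. If only the
eigenvalue $1$ is excluded, the algebra is solvable \cite{bomo}, \cite{jac2}. It is natural to
ask which feature of the spectrum controls the class or the derived length, and what remains of
these theorems in infinite dimension.

The known general bounds count the eigenvalues. For automorphisms of finite order they are due to
Higman \cite{hig}, Kreknin \cite{kre}, and Kreknin and Kostrikin \cite{kk}. Shalev \cite{sha}
observed that the order may be replaced by the number $d$ of distinct eigenvalues. Moens
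\cite{mo1} characterised the finite spectra which force nilpotency. For these the class is at
most $d^{2^d}$; see \cite{mo2} and \cite[Theorem 6.2.1]{bm3}, which build also on work of
Khukhro, and \cite{bm2} for derivations. Such bounds give nothing when the eigenvalues are only
known to lie in a given region of the plane, and hence nothing for continuous spectrum. A hint
that their position matters more than their number is the theorem of Burde and Moens \cite{bm1}
that a periodic derivation, whatever its order, forces class at most $2$.

In this paper we show that the number of eigenvalues may be dispensed with altogether. In
section 2 we prove that if the eigenvalues of a derivation satisfy $1\le|\lambda|\le\kappa$, then
the class is at most $(15\kappa)^{4\kappa^2+3}$. The tools are the Poincar\'e--Birkhoff--Witt
theorem and the strict convexity of the disc. We also construct quadratic symplectic Lie algebras
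whose class is exponential in $\kappa^{2/3}$.

Section 3 contains the main result. Let $K\subset\C^*$ be compact. The Lie algebras having an
automorphism with spectrum in $K$ have bounded derived length if and only if $1\notin K$. They
have bounded class if and only if $K$ contains no progression
$\lambda,\lambda\zeta,\lambda\zeta^2,\dots$ with ratio $\zeta\in K$. Thus the theorems of
Kreknin, Shalev and Moens pass from finite sets to compact sets.

Since $K$ may be replaced by a neighbourhood, these statements tolerate approximate eigenvectors.
We use this in section 4 to obtain Jacobson's theorems for Banach Lie algebras (see \cite{bs} for
spectral methods in that setting), provided that the operator is decomposable or has spectrum of
area zero. Section 5 treats hyperbolic automorphisms without any such proviso, by an argument
which also applies to Manin algebras. We have not been able to decide whether the proviso can be
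removed in general.

\section{Definitions and preliminary results}

Lie algebras are complex unless otherwise stated, and they may have infinite dimension. We write
$\fg^{(j)}$ for the derived series, with $\fg^{(0)}=\fg$. If $M$ is a $\fg$-module and
$S\subset\fg$, then $S^nM$ is the span of the vectors $x_n\cdots x_1v$ with $x_i\in S$ and
$v\in M$. Thus, for the adjoint module, $\fg^n\fg=0$ means that $\fg$ is nilpotent of class at
most $n$.

In a space graded by an abelian group, the degree of a homogeneous element is called its
{\it weight}, and the set of weights of the non-zero components is the {\it support}. In finite
dimension, the generalised eigenspaces of a derivation form a grading by $(\C,+)$, and those of
an automorphism form a grading by $(\C^*,\cdot)$. In both cases the support is the spectrum.

\begin{defi}{\rm
\begin{enumerate}
\item[i)] The {\it pinching} of an invertible operator $D$ is
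$\max|\lambda|/\min|\lambda|$, where $\lambda$ runs over the spectrum $\sigma(D)$.
\item[ii)] A {\it quadratic symplectic Lie algebra} $(\fg,B,\omega)$ is a finite-dimensional real
or complex Lie algebra with a non-degenerate invariant symmetric form $B$ and a non-degenerate
scalar $2$-cocycle $\omega$. Its {\it pinching} is that of the operator $D$ given by
$\omega(x,y)=B(Dx,y)$.
\end{enumerate}}
\end{defi}

By \cite[Lemma 1.1]{bbm}, the operators which arise in ii) are exactly the invertible derivations
which are skew-symmetric for $B$.

A {\it word} is a product of homogeneous elements of $\fg$, its {\it letters}, in the enveloping
algebra $U(\fg)$. We will use the Poincar\'e--Birkhoff--Witt theorem in the following form. Note
that the summands need not be subalgebras.

\begin{lema}\label{pbw}
Let a graded Lie algebra be a direct sum $\fg=V'\oplus V''$ of graded subspaces. Every non-empty
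word is a linear combination of non-empty words $u'u''$ of the same weight, where the letters of
$u'$ lie in $V'$ and those of $u''$ lie in $V''$.
\end{lema}
\dem Order a homogeneous basis so that the elements of $V'$ precede those of $V''$. The non-empty
ordered monomials form a homogeneous basis of the augmentation ideal.\qed

For finite sets the next notion is due to Moens \cite{mo1}.

\begin{defi}{\rm A compact set $K\subset\C^*$ is {\it arithmetically free} if there are no
$\lambda,\zeta\in K$ such that $\lambda\zeta^k\in K$ for all $k\ge0$.}
\end{defi}

Such a set does not contain $1$. A compact set is arithmetically free, for instance, if it
contains no root of unity and no circle centred at the origin.

\begin{lema}\label{free}
Let $K\subset\C^*$ be compact and arithmetically free.
\begin{enumerate}
\item[(i)] Some compact neighbourhood of $K$ is arithmetically free.
\item[(ii)] There is an integer $m$ such that, for all $\lambda,\zeta_1,\dots,\zeta_m\in K$, one
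has $\lambda\prod_{i\in I}\zeta_i\notin K$ for some $I\subset\{1,\dots,m\}$.
\end{enumerate}
\end{lema}
\dem If the closed $1/n$-neighbourhood of $K$ contained a forbidden pair $(\lambda_n,\zeta_n)$
for all large $n$, a limit point of these pairs would be a forbidden pair for $K$. This proves
(i).

Each point of $K\times K$ has a neighbourhood $U\times V$, with an integer $k\ge1$, such that
$\lambda\zeta_1\cdots\zeta_k\notin K$ whenever $\lambda\in U$ and $\zeta_i\in V$. Take a finite
subcover, let $q$ be the largest of its integers $k$, and let $\eta$ be a Lebesgue number. Cover
$K$ by $c$ sets of diameter less than $\eta$ and put $m=cq$. Then $q$ of the $\zeta_i$ lie in one
of these sets, so the corresponding pairs $(\lambda,\zeta_i)$ lie in a single $U\times V$. This
proves (ii).\qed

\section{Invertible derivations and the class of a quadratic symplectic Lie algebra}

For $R\ge1$ let $N(R)$ be the integer part of $(15R)^{4R^2+3}$.

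\begin{theor}\label{disc}
Let $\fg$ be a $\C$-graded Lie algebra with $\fg_\lambda=0$ for $|\lambda|<1$, and let $M$ be a
graded $\fg$-module whose support lies in a closed disc of radius $R\ge1$. Then
$\fg^{N(R)}M=0$.
\end{theor}
\dem After a shift of the grading of $M$, the disc is centred at $0$. Let $e_\mu$ be the
projection of $M$ onto $M_\mu$. For real $t$, let $J_t$ be the span of the operators $u'e_\mu u$
with $u,u'\in U(\fg)$ and $|\mu|^2>t$. It is a two-sided ideal in the algebra of operators
generated by $U(\fg)$ and the $e_\mu$. It contains every $e_\mu$ if $t<0$, and it is zero if
$t\ge R^2$.

Put $q=\lceil4\pi R\rceil$ and divide the set
$$\{\mu\,:\,t-\tfrac14<|\mu|^2\le t,\ |\mu|\le R\}$$
into $q$ sectors of angle at most $1/(2R)$. We claim that
\begin{equation}\label{push}
ue_\mu\in J_t\quad\mbox{if $\mu,\mu'$ lie in one sector and $u$ is a non-empty word of weight
$\mu'-\mu$.}
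\end{equation}
Indeed, $\nu=\mu'-\mu$ satisfies
$|\nu|^2\le(|\mu'|-|\mu|)^2+R^2(2R)^{-2}\le\frac12$, and hence
$$\re(\nu\bar\mu)=\tfrac12\bigl(|\mu'|^2-|\mu|^2-|\nu|^2\bigr)>-\tfrac38 .$$
Let $V'$ be the sum of the $\fg_\lambda$ with $\re(\lambda\bar\mu)\le-\frac38$, and let $V''$ be
the sum of the other components. No non-empty word with all its letters in $V'$ has weight $\nu$.
By Lemma \ref{pbw}, $u$ is therefore a combination of words whose rightmost letter lies in $V''$.
If this letter $x$ has weight $\lambda$, then
$$|\mu+\lambda|^2=|\mu|^2+2\re(\lambda\bar\mu)+|\lambda|^2>t-\tfrac14-\tfrac34+1=t .$$
So $xe_\mu=e_{\mu+\lambda}x\in J_t$, and (\ref{push}) follows.

Let $P(t,n)$ be the statement that $we_\mu\in J_t$ for every word $w$ of length $n$ and every
$\mu$. We show that $P(t-\frac14,n)$ implies $P(t,(q+1)(n+1))$. Cut a word $w$ of the latter
length into $q+1$ blocks of length $n+1$, and apply $P(t-\frac14,n)$ to the $n$ leftmost letters
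of each block. This writes $we_\mu$ as a combination of operators
$$u_{q+1}\,e_{\mu_q}\,u_q\cdots u_1\,e_{\mu_0}\,u_0,$$
where $t-\frac14<|\mu_i|^2\le R^2$, the $u_i$ are words, and $u_1,\dots,u_q$ are non-empty.
Consider a non-zero operator of this form. If some $|\mu_i|^2$ exceeds $t$, it lies in $J_t$.
Otherwise two weights $\mu_i,\mu_j$ with $i<j$ lie in the same sector. The factor
$e_{\mu_j}u_j\cdots u_{i+1}e_{\mu_i}$ equals $ue_{\mu_i}$, where $u=u_j\cdots u_{i+1}$ has weight
$\mu_j-\mu_i$. It lies in $J_t$ by (\ref{push}).

Now start from $P(-\frac14,0)$ and take $k=\lceil4R^2\rceil+1$ steps. We find that all words of
length $\sum_{j=1}^k(q+1)^j\le(q+1)^{k+1}$ annihilate $M$. Since $q+1\le15R$ and
$k+1\le4R^2+3$, the theorem is proved.\qed

\begin{coro}\label{pinch}
A finite-dimensional real or complex Lie algebra with an invertible derivation of pinching
$\kappa$ is nilpotent of class at most $(15\kappa)^{4\kappa^2+3}$. In particular, this bound
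holds for every quadratic symplectic Lie algebra of pinching $\kappa$.
\end{coro}
\dem Complexify if necessary, rescale the derivation, and take $M=\fg$.\qed

The following example shows that no bound polynomial in $\kappa$ is possible. It combines three
standard constructions: triangular vector fields in odd variables, the Grassmann envelope, and
the $T^*$-extension of \cite{bor}.

\medskip

\noindent{\bf Example 1} $\,$ Let $q\ge1$ and $m=q^2$. Enumerate the Gaussian integers $b+ic$
with $1\le b,c\le q$ as $a_1,\dots,a_m$, in such a way that $b+c$ does not increase. Then no
$a_k$ is a sum of distinct earlier terms.

Let $\fs$ be the Lie superalgebra of derivations of the Grassmann algebra
$\Lambda(\xi_1,\dots,\xi_m)$ spanned by the elements $\xi_J\partial_k$ with
$J\subset\{1,\dots,k-1\}$, where $\xi_J=\prod_{j\in J}\xi_j$. Give $\xi_J\partial_k$ the weight
$a_k-\sum_{j\in J}a_j$. This defines a grading of $\fs$ by non-zero Gaussian integers of modulus
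at most $2q^3$. The formula
$$[\partial_j,\xi_j\xi_J\partial_k]=\xi_J\partial_k,\qquad j<k,\quad J\subset\{j+1,\dots,k-1\},$$
shows by induction on $j$ that each of these $\xi_J\partial_k$ is a value of the $j$-th derived
word on $2^j$ basis elements. In particular, $\partial_m$ is a value of the $(m-1)$-st derived
word.

Let $\Gamma$ be a Grassmann algebra on $2^{m-1}$ generators, and consider the ordinary Lie
algebra $\fa=(\fs_{\bar0}\otimes\Gamma_{\bar0})\oplus(\fs_{\bar1}\otimes\Gamma_{\bar1})$. In the
value just found, tensor the even arguments with $1$ and the odd ones with distinct generators of
$\Gamma$. The result is non-zero, so $\fa^{(m-1)}\ne0$.

The grading defines an invertible derivation $D$ of $\fa$. As in \cite[Proposition 2.2]{bbm}, the
derivation $x+f\mapsto Dx-f\circ D$ makes $T^*_0\fa=\fa\oplus\fa^*$ a quadratic symplectic Lie
algebra. Its pinching is at most $2q^3$, its derived length is at least $q^2$, and hence its
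class is at least $2^{q^2-1}$.

\begin{rema}{\rm Let $c(\kappa)$ be the largest class of a quadratic symplectic Lie algebra of
pinching at most $\kappa$. We have shown that it is finite and that, for large $\kappa$,
$$C_1\kappa^{2/3}\le\log c(\kappa)\le C_2\kappa^2\log\kappa$$
with positive absolute constants. We do not know the true exponent.}
\end{rema}

\section{Automorphisms with spectrum in a compact set}

Let $K\subset\C^*$ be compact, with $1\notin K$. Choose $0<\varepsilon\le1$ and $T\ge0$ such that
$e^{2\pi i\lambda}\in K$ implies $|\lambda|\ge\varepsilon$ and $|\im\lambda|\le T$. Put
$$N=N\bigl((T+1)/\varepsilon\bigr),\qquad\delta=\frac1{4N^2}.$$
In the next three lemmas, $\fg$ is a $\C^*$-graded Lie algebra with support in $K$, acting on
itself by the adjoint representation.

\medskip

\noindent{\bf Notation } A real number $\theta$ is an {\it angle} of a homogeneous element if
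$2\pi\theta$ is an argument of its weight. Angles are determined modulo $1$, and they add under
brackets. For a graded subalgebra $\fk$ and an interval $I$, let $\fk_I$ be the span of the
homogeneous elements of $\fk$ having an angle in $I$. Let $A_s(\fk)$ be the subalgebra generated
by $\fk_{(0,s]}$. Note that $A_1(\fk)=\fk$ and $A_s(A_s(\fk))=A_s(\fk)$.

\medskip

Subalgebras of this kind were introduced by Kreknin \cite{kre}, whose argument removes the
eigenvalues one at a time. We have to remove a whole interval of angles at once. This is possible
because the elements of small angle act nilpotently.

\begin{lema}\label{small}
We have $(\fg_{[-1/N,1/N]})^N\fg=0$.
\end{lema}
\dem Consider the $\C$-graded Lie algebra $\tilde\fg=\bigoplus_{\lambda\in\C}\tilde\fg_\lambda$,
where $\tilde\fg_\lambda$ is a copy of the component of $\fg$ of weight $e^{2\pi i\lambda}$. Its
weights satisfy $|\lambda|\ge\varepsilon$ and $|\im\lambda|\le T$. Let
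$x_1,\dots,x_N\in\fg_{[-1/N,1/N]}$ and $v\in\fg$ be homogeneous. Lift $v$ to an element of
$\tilde\fg$ of some weight $\mu$, and lift each $x_j$ to an element whose weight has real part in
$[-1/N,1/N]$.

In $\tilde\fg\otimes\C[t]/(t^{N+1})$, let $\fh$ be the subalgebra generated by the $x_j\otimes t$,
and let $M$ be the $\fh$-module generated by $v\otimes1$. Both are $\C$-graded, with $t$ of
weight $0$. Since $t^{N+1}=0$, every weight of $M$ has real part within $1$ of $\re\mu$. So the
support of $M$ lies in a disc of radius $T+1$. Dividing all weights by $\varepsilon$ and applying
Theorem \ref{disc}, we get $x_N\cdots x_1v\otimes t^N=0$.\qed

\begin{lema}\label{stable}
Let $\fk$ be a graded subalgebra. Suppose that $p\in\fk$ has an angle $\theta\in(0,s]$ and that
$y_1,\dots,y_n\in\fk$ have angles $\theta_1,\dots,\theta_n$ with $\sum|\theta_j|<\theta$. Then
$y_n\cdots y_1p\in A_s(\fk)$.
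\end{lema}
\dem Apply Lemma \ref{pbw} to the free Lie algebra on the symbols $y_j$, graded by multidegree.
Give a Lie monomial the sum of the $\theta_j$ of its entries as its angle. Let $V'$ be spanned by
the monomials of positive angle, and $V''$ by the others. Then $y_n\cdots y_1$ is a combination
of products $u'u''$ in which each $y_j$ occurs exactly once. The element $u''p$ has an angle in
$(0,\theta]$, and each letter of $u'$ has an angle in $(0,\theta)$. All of these belong to
$A_s(\fk)$, and hence so does $u'u''p$.\qed

\begin{lema}\label{window}
Let $1/N\le s<r\le1$ with $r-s\le\delta$. Let $\fk_0,\dots,\fk_N$ be graded subalgebras such that
$\fk_j=A_r(\fk_j)$ for all $j$ and $\fk_{j+1}\subset[\fk_j,\fk_j]$ for $j<N$. Then
$\fk_N\subset A_s(\fk_0)$.
\end{lema}
\dem Put $I=(s,r]$ and $S=(\fk_0)_{[-\delta,\delta]}$. Let $P$ be the span of the brackets
$[b,p]$, where $b,p\in\fk_0$ have angles $\beta,\theta$ with $0<\beta\le\theta\le s$ and
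$\beta+\theta>s$. We first prove that
\begin{equation}\label{step}
(\fk_{j+1})_I\subset P+S(\fk_j)_I .
\end{equation}
Since $\fk_j$ is generated by $(\fk_j)_{(0,r]}$, the space $[\fk_j,\fk_j]_I$ is spanned by
brackets $[u,x]$, where $u,x\in\fk_j$ have angles $\alpha,\gamma$ with $\gamma\in(0,r]$ and
$\alpha+\gamma\in I$. If $\gamma\in I$, then $|\alpha|<\delta$ and $u\in S$. If $\alpha\in I$,
then $x\in S$ for the same reason. In the remaining case $\alpha,\gamma\in(0,s]$, and
$[u,x]\in P$. This proves (\ref{step}). Iterating it and using Lemma \ref{small}, we obtain
$$(\fk_N)_I\subset\sum_{n<N}S^nP .$$

Next we show that $z=y_n\cdots y_1[b,p]$ lies in $A_s(\fk_0)$ when $n<N$, the $y_j\in S$ are
homogeneous, and $b,p$ are as above. If $\beta>N\delta$, expand $z$ by the Leibniz rule and apply
Lemma \ref{stable} to both entries of each bracket. If $\beta\le N\delta$, write
$z=y_n\cdots y_1b\,p$. Lemma \ref{stable} then applies directly, because
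$$n\delta+\beta<2N\delta=\frac1{2N}\le\frac s2<\theta .$$

Thus $A_s(\fk_0)$ contains $(\fk_N)_I$. It also contains $(\fk_N)_{(0,s]}$, and these two spaces
generate $\fk_N$.\qed

\begin{theor}\label{graded}
Let $K\subset\C^*$ be compact and let $\fg$ be a $\C^*$-graded Lie algebra with support in $K$.
\begin{enumerate}
\item[(i)] If $1\notin K$, then $\fg$ is solvable of derived length at most $(N+1)^{4N^2}$, with
$N$ as above.
\item[(ii)] If $K$ is arithmetically free, then $\fg$ is nilpotent of class bounded in terms of
$K$ only.
\end{enumerate}
\end{theor}
\dem Let $Q(r,f)$ be the statement that $\fk^{(f)}\subset A_r(\fk)$ for every graded subalgebra
$\fk$ of $\fg$. Clearly $Q(1,0)$ holds. Assume $Q(r,f)$ and suppose that $s=r-\delta\ge1/N$.
Given $\fk$, put $\fk_0=A_r(\fk)$ and $\fk_{j+1}=A_r([\fk_j,\fk_j])$. Then
$\fk^{(f)}\subset\fk_0$ and $\fk_j^{(f+1)}\subset\fk_{j+1}$. By Lemma \ref{window},
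$$\fk^{(f+N(f+1))}\subset\fk_N\subset A_s(\fk).$$
So $Q(s,f')$ holds with $f'+1=(N+1)(f+1)$.

After $4N^2-4N$ steps we reach $\fg^{(f)}\subset A_{1/N}(\fg)$ with $f<(N+1)^{4N^2-4N}$. By
Lemma \ref{small}, all brackets of $N+1$ generators of $A_{1/N}(\fg)$ vanish. This subalgebra has
therefore class, and hence derived length, at most $N$. This proves (i).

We deduce (ii) by the classical argument of \cite{hig}, \cite{kk}. Let $m$ be as in Lemma
\ref{free}. Let $\fh$ be a graded subalgebra and $M$ a graded $\fh$-submodule of $\fg$. The
elements of $\fh$ commute on $M/[\fh,\fh]M$. When a word of length $m$ is applied to a homogeneous
vector of this quotient, we may thus reorder its letters so that an intermediate weight falls
outside $K$. Hence $\fh^mM\subset[\fh,\fh]M$, and by induction
$\fh^{mn}M\subset[\fh,\fh]^nM$ for all $n$. Applying this along the derived series, we see that
$\fg^{(\ell)}=0$ implies $\fg^{m^\ell}\fg=0$.\qed

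The hypotheses cannot be weakened, and we arrive at the announced characterisation.

\begin{theor}\label{main}
Let $K\subset\C^*$ be compact, and let ${\cal L}(K)$ be the class of finite-dimensional Lie
algebras which admit an automorphism with spectrum in $K$.
\begin{enumerate}
\item[(i)] The algebras in ${\cal L}(K)$ are solvable of bounded derived length if and only if
$1\notin K$.
\item[(ii)] They are nilpotent of bounded class if and only if $K$ is arithmetically free.
\end{enumerate}
\end{theor}
\dem Sufficiency follows from Theorem \ref{graded}. If $1\in K$, then ${\cal L}(K)$ contains
every finite-dimensional Lie algebra. Suppose now that $\zeta\in K$ and $\lambda\zeta^k\in K$ for
all $k\ge0$. As in \cite{mo1}, take the filiform algebra with basis $x,v_0,\dots,v_n$ and
brackets $[x,v_k]=v_{k+1}$ for $k<n$. It has class $n+1$, and $x\mapsto\zeta x$,
$v_k\mapsto\lambda\zeta^kv_k$ is an automorphism.\qed

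\section{Banach Lie algebras}

From now on, operators on Banach spaces are bounded. In the real case, spectral notions refer to
the complexification.

\begin{defi}{\rm We will say that an operator $\varphi$ on a Banach space is {\it localisable} if
at least one of the following conditions holds:
\begin{enumerate}
\item[a)] $\sigma(\varphi)$ has area zero;
\item[b)] for every $\rho>0$, the closed invariant subspaces $Y$ such that $\sigma(\varphi|_Y)$
has diameter less than $\rho$ span a dense subspace.
\end{enumerate}}
\end{defi}

Condition b) holds for all decomposable operators \cite{ln}, and in particular for normal
operators on a Hilbert space. Under a) there need be no eigenvectors, and we will use the
following substitute. A sequence of vectors $(x_n)$ has {\it type} $(\lambda,\rho,G)$ if, for some
constant $C$,
$$\|(\varphi-\lambda)^kx_n\|\le C\,G^n\rho^k\qquad\mbox{whenever }0\le k\le n .$$

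\begin{lema}\label{local}
Let $\varphi$ be localisable and let $0<\rho\le1$. For every $x$ in a dense subspace there are
$\lambda_1,\dots,\lambda_m\in\sigma(\varphi)$ and sequences $(x_{i,n})_n$ of type
$(\lambda_i,\rho,2)$ such that $x=x_{1,n}+\dots+x_{m,n}$ for all $n\ge1$.
\end{lema}
\dem In case b), constant sequences suffice. Indeed, let $Y\ne0$ be one of the given subspaces
and let $\lambda$ be a boundary point of $\sigma(\varphi|_Y)$. It is an approximate eigenvalue,
so it lies in $\sigma(\varphi)$, and $(\varphi-\lambda)|_Y$ has spectral radius less than $\rho$.

In case a) we use the Hartogs--Rosenthal theorem \cite{gam}: on a compact plane set of area zero,
every continuous function is a uniform limit of rational functions with poles off the set. Cover
$\sigma(\varphi)$ by open discs of radius $\rho/2$ with centres
$\lambda_1,\dots,\lambda_m\in\sigma(\varphi)$. Put $L=2+\mathop{\rm diam}\sigma(\varphi)$ and
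choose $\eta>0$ with $m\eta^{1/m}\le\rho/L$. Approximate a partition of unity subordinate to the
cover, and correct the last function so that the sum is exactly $1$. We obtain rational functions
$f_1,\dots,f_m$ with $\sum f_i=1$ such that, on a compact neighbourhood $W$ of $\sigma(\varphi)$
of diameter at most $L$,
$$\sum_i|f_i(z)|\le2,\qquad |f_i(z)|\le\eta\ \mbox{ if }\ |z-\lambda_i|\ge\rho .$$

Expand $1=(\sum f_i)^n$ into $m^n$ products. Assign each product to an index which occurs in it
at least $n/m$ times, and let $F_{i,n}$ be the sum of the products assigned to $i$. On $W$ we
have $|F_{i,n}|\le2^n$. At the points of $W$ with $|z-\lambda_i|\ge\rho$ we have moreover
$$|F_{i,n}(z)|\le m^n\eta^{n/m}2^n\le2^n(\rho/L)^n.$$
Hence $|(z-\lambda_i)^kF_{i,n}(z)|\le2^n\rho^k$ on $W$ for $0\le k\le n$. Cauchy's formula on a
fixed contour gives $\|h(\varphi)\|\le C\sup_W|h|$ for all rational $h$ without poles in $W$. So
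we may take $x_{i,n}=F_{i,n}(\varphi)x$, for any $x$.\qed

\begin{theor}\label{banach}
Let $\fg$ be a Banach Lie algebra with a localisable automorphism $\varphi$, and let
$K\subset\C^*$ be a compact set containing $\sigma(\varphi)$.
\begin{enumerate}
\item[(i)] If $1\notin K$, then $\fg$ is solvable.
\item[(ii)] If $K$ is arithmetically free, then $\fg$ is nilpotent.
\end{enumerate}
The derived length in (i) and the class in (ii) are bounded in terms of $K$ only.
\end{theor}
\dem Choose $\tau>0$ such that the closed $\tau$-neighbourhood $K'$ of $K$ lies in $\C^*$ and
satisfies the same hypothesis as $K$. In case (ii) this is possible by Lemma \ref{free}. By
Theorem \ref{graded}, there is a multilinear Lie monomial $w(X_1,\dots,X_d)$ which vanishes in
every graded Lie algebra with support in $K'$. It is a derived word in case (i) and a left-normed
bracket in case (ii). We must show that $w$ vanishes in $\fg$.

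Let $(x_n)$ and $(y_n)$ have types $(\lambda,\rho,G)$ and $(\mu,\rho',G')$. We have
$$(\varphi-\lambda\mu)[x,y]=[(\varphi-\lambda)x,(\varphi-\mu)y]
+\mu[(\varphi-\lambda)x,y]+\lambda[x,(\varphi-\mu)y].$$
Iterating this identity shows that $([x_n,y_n])$ has type
$(\lambda\mu,\ \rho\rho'+|\mu|\rho+|\lambda|\rho',\ GG')$. Consequently we may fix
$0<\rho\le1$ so small that the following holds. Any Lie monomial in $j\le d$ sequences of types
$(\lambda_i,\rho,2)$, with $\lambda_i\in K$, has type
$(\lambda_1\cdots\lambda_j,\ 2^{-d-1}\tau,\ 2^j)$.

Take sequences $(x_{1,n}),\dots,(x_{d,n})$ of types $(\lambda_i,\rho,2)$ with $\lambda_i\in K$.
Grade the free Lie algebra on $X_1,\dots,X_d$ by giving $X_i$ the weight $\lambda_i$. By its
choice, $w$ lies in the ideal generated by the components of weight outside $K'$. Taking
multilinear parts, we write $w$ as a linear combination of multilinear monomials, each of which
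contains a submonomial of some weight $\lambda\notin K'$.

Let $z_n$ be the value of such a submonomial on the $x_{i,n}$, and let $j$ be its degree. The
spectral radius of $(\varphi-\lambda)^{-1}$ is less than $1/\tau$, so
$$\|z_n\|\le\|(\varphi-\lambda)^{-n}\|\,\|(\varphi-\lambda)^nz_n\|
=O\bigl(\tau^{-n}\,2^{jn}\,(2^{-d-1}\tau)^n\bigr)=O\bigl(2^{(j-d-1)n}\bigr).$$
Each of the other $d-j$ arguments has norm $O(2^n)$. Therefore
$w(x_{1,n},\dots,x_{d,n})=O(2^{-n})$.

Finally, evaluate $w$ on vectors of the dense subspace of Lemma \ref{local}. For every $n$ the
value is the sum of a fixed finite number of terms of the kind just estimated, so it is zero. By
continuity, $w$ vanishes in $\fg$.\qed

\begin{coro}
A Banach Lie algebra with an isometric automorphism $\varphi$ such that $\varphi-{\rm id}$ is
invertible is solvable. Its derived length is bounded in terms of $\|(\varphi-{\rm id})^{-1}\|$.
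\end{coro}
\dem The spectrum lies in the arc of the unit circle defined by
$|z-1|\ge\|(\varphi-{\rm id})^{-1}\|^{-1}$, which has area zero.\qed

\begin{coro}\label{bander}
A Banach Lie algebra with a localisable invertible derivation $D$ is nilpotent, of class bounded
in terms of the pinching $\kappa$ of $D$.
\end{coro}
\dem Rescale $D$ so that its spectrum lies in $E=\{z:1/\kappa\le|z|\le1\}$. By the spectral
mapping theorem, $e^D$ is a localisable automorphism with spectrum in $K=\exp E$. Suppose that
$\lambda,\zeta\in E$ and $e^{\lambda+k\zeta}\in K$ for all $k\ge0$. Since $3<2\pi$, induction on
$k$ gives $\lambda+k\zeta\in E$ for all $k$, which is impossible. So $K$ is arithmetically free,
and Theorem \ref{banach} applies.\qed

\section{Manin algebras and hyperbolic automorphisms}

In \cite[Section 5]{bbm}, a complex quadratic symplectic Lie algebra is split into two
subalgebras by separating the eigenvalues of $D$ into two halves. When a splitting of this kind
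is available, no localisation is needed. The next statement is an analogue of Kegel's theorem
\cite{keg} on rings which are sums of two nilpotent subrings.

\begin{prop}\label{sum}
Let $\fg=\fa+\fb$ be a sum of two subalgebras, and let $M$ be a $\fg$-module with
$\fa^pM=\fb^qM=0$. Then $\fg^{(q+1)^p}M=0$.
\end{prop}
\dem Let $U$ be the image of $U(\fg)$ in ${\rm End}(M)$. Let $\fm$, $A$ and $C$ be the images of
the augmentation ideals of $U(\fg)$, $U(\fa)$ and $U(\fb)$. Put $J_i=UA^iU$, where $A^0=\C$, so
that $J_0=U$ and $J_p=0$.

From $U(\fg)=U(\fa)U(\fb)$ we get $\fm=AU+C$. Hence $A^i\fm\subset A^iC+J_{i+1}$. Since
$\fm A^i\subset\fm$, induction on $k$ gives
$$(A^i\fm)^k\subset A^iC^k+J_{i+1},$$
and in particular $(A^i\fm)^q\subset J_{i+1}$. If $\fm^n\subset J_i$, then
$\fm^{n+1}\subset UA^i\fm$, and so $\fm^{q(n+1)}\subset J_{i+1}$. Starting from $n=i=0$, we find
that $\fm^n=0$ for $n=q+q^2+\dots+q^p\le(q+1)^p$.\qed

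\begin{coro}
Let $\fg={\mathfrak U}\oplus{\mathfrak V}$ be a Manin algebra, that is, a finite-dimensional
quadratic Lie algebra which is the direct sum of two completely isotropic subalgebras. If these
are nilpotent of classes $a$ and $b$, then $\fg$ is nilpotent of class at most $(2b+1)^{2a}$.
\end{coro}
\dem The ${\mathfrak U}$-module $\fg/{\mathfrak U}$ is dual to ${\mathfrak U}$, so
${\mathfrak U}^{2a}\fg=0$. In the same way ${\mathfrak V}^{2b}\fg=0$.\qed

\begin{theor}\label{hyp}
A Banach Lie algebra is nilpotent if it admits an automorphism whose spectrum does not meet the
unit circle, or a derivation whose spectrum does not meet some real line through $0$ in $\C$.
\end{theor}
\dem The second case follows from the first by multiplying the derivation by a complex scalar and
exponentiating. So let $\varphi$ be an automorphism as in the statement. Let $\fg=\fa\oplus\fb$
be the Riesz decomposition for the parts of $\sigma(\varphi)$ inside and outside the unit circle.
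Then $\fa$ consists of the $x$ with $\varphi^nx\to0$, so it is a subalgebra. Moreover, there is
$r<1$ such that $\|\varphi^nx\|=O(r^n)$ for $x\in\fa$.

For $z=x_p\cdots x_1y$, with $x_i\in\fa$ and $y\in\fg$, we obtain
$$\|z\|\le\|\varphi^{-1}\|^n\,\|\varphi^nz\|
=O\bigl((r^p\,\|\varphi\|\,\|\varphi^{-1}\|)^n\bigr).$$
Hence $\fa^p\fg=0$ for large $p$. The same argument with $\varphi^{-1}$ applies to $\fb$, and
Proposition \ref{sum} finishes the proof.\qed

We may now return to the groups with which we began. A continuous bilinear form on a Banach space
is {\it strongly non-degenerate} if it identifies the space with its dual.

\begin{coro}
Let $G$ be a Banach--Lie group with a bi-invariant metric $B$ and a left-invariant symplectic form
$\omega$, both strongly non-degenerate, and let $\omega(x,y)=B(Dx,y)$. If $D$ is localisable, or
if $\sigma(D)$ misses a line through $0$, then the Lie algebra of $G$ is nilpotent.
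\end{coro}
\dem The operator $D$ is bounded and invertible, and the computation of \cite[Lemma 1.1]{bbm}
shows that it is a derivation. Apply Corollary \ref{bander} or Theorem \ref{hyp}.\qed

\begin{rema}{\rm Invertibility cannot be weakened to injectivity in Corollary \ref{bander}. Take
the Hilbert sum of the algebras $\fa$ of Example 1, with orthonormal homogeneous bases and with
the brackets and derivations rescaled to have norm at most $1$. It is not solvable, although it
has an injective normal derivation. On the other hand, we do not know whether a non-nilpotent
Banach Lie algebra can have an invertible derivation. Such a derivation would have to be
non-decomposable, with a spectrum of positive area which meets every line through $0$.}
\end{rema}

\end{document}
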